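# A short proof of the stability of the spherical shell for the first Robin–Neumann eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among convex sets with holes, of given volume and outer perimeter, the spherical shell maximizes the first Robin–Neumann eigenvalue. Cito, Paoli and Piscitelli bounded the eigenvalue deficit from below by a "hybrid asymmetry" of the two boundaries. We derive their theorems from one Rayleigh quotient estimate, using a test function whose level sets are slightly shrunken inner parallel sets. The proof needs no smallness assumption, allows arbitrary holes, and works for both signs of the Robin parameter.

## 1. Introduction

Fix $n\ge2$, $0<r<R$ and $\beta\in\mathbb R\setminus\{0\}$. Let $B_s\subset\mathbb R^n$ be the open ball of radius $s$ centred at $0$, and let $A=B_R\setminus\overline{B_r}$. Call $\Omega=K\setminus\overline\Theta$ *admissible* if $K$ is open, bounded and convex, $\Theta$ is open, $\overline\Theta\subset K$, and
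$$P(K)=P(B_R),\qquad |\Omega|=|A|.$$
Here $P$ denotes perimeter. Put
$$\lambda_1(\Omega)=\inf_{0\ne w\in H^1(\Omega)}\frac{\int_\Omega|\nabla w|^2+\beta\int_{\partial K}w^2}{\int_\Omega w^2},\qquad \delta=\lambda_1(A)-\lambda_1(\Omega).$$

The first eigenvalue of $A$ is simple, so its positive $L^2$-normalized eigenfunction is radial: $z(x)=\Psi(|x|)$. Set $m=\Psi(r)$, and extend $\Psi$ by the constant $m$ to $(-\infty,r]$. On $K$ define the distance to the boundary, the inner parallel sets and the *web function*:
$$d(x)=\operatorname{dist}(x,\partial K),\qquad K_t=\{x\in K:d(x)>t\},\qquad w_0=\Psi(R-d).$$
With $d_H$ the Hausdorff distance, the asymmetry of $K$ is
$$\mathcal A(K)=|B_R|^{-1}\inf_{x\in\mathbb R^n} d_H(K,x+B_R).$$

### Known results

The inequality $\delta\ge0$ goes back to Payne and Weinberger [9] in the plane. Paoli, Piscitelli and Trani [8] proved it in all dimensions.

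For $\beta<0$, Cito, Paoli and Piscitelli [5] introduced the hybrid asymmetry
$$\alpha(\Omega)=\max\Big\{g(\mathcal A(K)),\ \int_{\Theta\setminus K^*}\big(|\nabla w_0|^2+w_0^2-m^2\big)\Big\}.$$
Here $K^*$ is the inner parallel set of $K$ with volume $|\Theta|$. The modulus is $g(s)=s^2$ for $n=2$ and $g(s)=s^{(n+1)/2}$ for $n\ge4$. For $n=3$ it is $g(s)=f^{-1}(s^2)$, where $f(t)=\sqrt{t\log(1/t)}$ on $(0,1/e)$. (In [5] the web function is written $G(d)$, and the integral defining $G^{-1}$ gives $G(t)=\Psi(R-t)$.)

Their two main theorems state that
$$\delta\ge c(n,r,R,\beta)\,\alpha(\Omega)\tag{1}$$
in each of the following cases:

1. $K$ is nearly spherical and $\Theta$ is a finite union of sets homeomorphic to balls.
2. $\Theta$ is convex, its inradius and $d_H(\Theta,K)$ are bounded below, and $\delta$ is small.

Their proof uses an auxiliary Steklov problem, a second-order expansion around the ball, sign conditions on combinations of Bessel functions, a separate estimate for the hole, and a compactness argument. Cito [4] later gave estimates of the same type for Sobolev trace constants, and remarked that his techniques carry over to the Robin–Neumann eigenvalue with $\beta<0$.

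For the Robin problem without Neumann holes, with only the perimeter fixed, the web function alone proves stability of the ball. This is due to Amato, Gentile and Masiello [1], and Zhao [12] has removed the convexity assumption. Their gain comes from the difference in volume between the domain and the ball. Here $|\Omega|=|A|$, and in the plane no test function depending only on $d$ can prove (1); see the final remark.

### The result

Let $\gamma=g$ for $n\ne3$. For $n=3$ let $\gamma(s)=s^2/\log(e^2+1/s)$, with $\gamma(0)=0$.

**Theorem.** There are $c,c'>0$, depending only on $n,r,R,\beta$, such that every admissible $\Omega$ satisfies
$$\delta\ \ge\ c\int_\Theta\big(|\nabla w_0|^2+|w_0^2-m^2|\big),\tag{2}$$
$$\delta\ \ge\ c\,\big(|B_R|-|K|\big)\ \ge\ c'\,\gamma(\mathcal A(K)).\tag{3}$$

This gives (1) for every admissible set, and so contains both main theorems of [5]. Only the modulus for $n=3$ needs a comment. If $t=g(s)$, then $t\le t\log(1/t)=s^4<1$. Hence $g(s)\le s^4\le C\gamma(s)$ wherever $g$ is defined.

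The main novelty is the proof. One estimate, (12) below, for one family of test functions gives both (2) and (3). It uses no auxiliary eigenvalue problem, special functions or compactness, and it quotes no stability theorem. It removes the extra hypotheses of [5] and covers $\beta>0$, which is posed there as an open problem.

## 2. Two facts about convex sets

By scaling we assume $R=1$. This replaces $\beta$ by $R\beta$ and changes the quantities in (2) and (3) by bounded factors, since $\gamma$ is increasing and $\gamma(2s)\le C\gamma(s)$. Throughout, $c$ and $C$ are positive constants depending only on $n,r,\beta$. Write $B=B_1$ and $S=\partial B$, let $\langle\cdot\rangle$ denote the average over $S$, and put
$$D=|B|-|K|.$$

We use the following textbook facts [11]. Let $M$ be a nonempty bounded open convex set, with support function $h_M(\xi)=\sup_{x\in M}x\cdot\xi$ for $\xi\in S$. Its normalized quermassintegrals $v_0,\dots,v_n>0$ satisfy
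$$v_0=1,\quad v_1=\langle h_M\rangle,\quad v_2=\Big\langle h_M^2-\frac{|\nabla h_M|^2}{n-1}\Big\rangle,\quad v_{n-1}=\frac{P(M)}{P(B)},\quad v_n=\frac{|M|}{|B|},$$
where the gradient is taken on $S$. Steiner's formula and the Aleksandrov–Fenchel inequalities read
$$P(M+tB)=P(B)\sum_{j=0}^{n-1}\binom{n-1}{j}v_j\,t^{n-1-j},\qquad v_j^2\ge v_{j-1}v_{j+1}.$$
The Steiner point $n\langle h_M(\xi)\xi\rangle$ lies in $M$.

Translate $K$ so that its Steiner point is $0$, and set
$$h=h_K>0,\qquad u=h-1,\qquad \sigma=\|u\|_\infty=d_H(K,B).$$
For $x\in K$ we have $d(x)=\min_{\xi\in S}(h(\xi)-x\cdot\xi)$.

Both lemmas below are essentially known, and we include their proofs. The first underlies the method of interior parallels [3, 9]. The second follows ideas of Fuglede [6] and of Groemer and Schneider [7].

**Lemma 1.** For $0\le t<1$ we have $P(K_t)\le P(B_{1-t})$ and $|K_t|\ge|B_{1-t}|-D$.

*Proof.* For the first claim we may assume $K_t\neq\emptyset$. Define $b$ by $P(K_t)=P(B_b)$. Log-concavity gives $v_j(K_t)\ge b^j$ for $0\le j\le n-1$. Since $K_t+tB\subset K$ and perimeter is monotone on convex sets, Steiner's formula yields
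$$P(B_{b+t})\le P(K_t+tB)\le P(K)=P(B).$$
Thus $b\le1-t$. The second claim follows from the coarea formula:
$$|K|-|K_t|=\int_0^tP(K_\tau)\,d\tau\le|B|-|B_{1-t}|.\qquad\square$$

**Lemma 2.** We have $\sigma\le C$ and
$$0\le\langle u\rangle\le CD,\qquad \|u\|_{H^1(S)}^2\le CD,\qquad \gamma(\sigma)\le CD.$$

*Proof.* Let $v_j=v_j(K)$ and $q=v_n=1-D/|B|$. Since $|K|\ge|A|$, we have $q\ge1-r^n$. The ratios $v_j/v_{j-1}$, $1\le j\le n$, are nonincreasing from $v_1$ to $q$, and the first $n-1$ of them have product $1$. Hence
$$q\le1\le v_1\le q^{2-n},\qquad v_2\ge qv_1\ge q.$$
It follows that $0\le\langle u\rangle=v_1-1\le CD$ and
$$\frac{\langle|\nabla u|^2\rangle}{n-1}-\big\langle(u-\langle u\rangle)^2\big\rangle=v_1^2-v_2\le q^{4-2n}-q\le CD.$$
By the choice of origin, $u-\langle u\rangle$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. So $\langle|\nabla u|^2\rangle\ge2n\langle(u-\langle u\rangle)^2\rangle$, and the $H^1$ bound follows.

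For $y\in K$ we have $h(\xi)\ge(y\cdot\xi)_+$, and averaging gives $|y|\le Cv_1\le C$. Thus $L=\max h=\sup_{y\in K}|y|\le C$, and $\sigma\le C$.

For the last bound we may assume $\sigma>0$. For almost every $\xi$, the point of $\overline K$ with outer normal $\xi$ is $h(\xi)\xi+\nabla h(\xi)$. Therefore
$$|\nabla u|^2\le L^2-h^2\le4L\sigma.$$
So $|u|\ge\sigma/2$ on a spherical cap of radius $c\sqrt\sigma$. This gives, with $C$ independent of $p$,
$$\sigma^{2+(n-1)/p}\le C\|u\|_{L^p(S)}^2\qquad(2\le p\le\infty).$$
For $n\neq3$, apply the Sobolev inequality $\|u\|_{L^p}^2\le C\|u\|_{H^1}^2$, with $p=\infty$ if $n=2$ and $p=2(n-1)/(n-3)$ if $n\ge4$. For $n=3$, use $\|u\|_{L^p}^2\le Cp\|u\|_{H^1}^2$, valid for $2\le p<\infty$ [2], with $p=\log(e^2+1/\sigma)$; then $\sigma^{2/p}\ge e^{-2}$. In every case $\gamma(\sigma)\le CD$. $\square$

## 3. Shrinking the inner parallel sets

For $0\le\varepsilon\le\frac12$ define
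$$\rho(x)=1-\min_{\xi\in S}\frac{h(\xi)-x\cdot\xi}{1+\varepsilon u(\xi)},\qquad x\in\mathbb R^n.\tag{4}$$
The denominator lies between $\frac12$ and $C$, so $\rho$ is convex and Lipschitz. Also $\rho<1$ in $K$ and $\rho=1$ on $\partial K$. Our test function will be $\Psi(\rho)$.

For $\varepsilon=0$ we have $\rho=1-d$ in $K$. For $\varepsilon=1$, formula (4) would give the gauge of $K$, whose homothetic level sets were used by Pólya and Szegő [10]. The next lemma shows that a small step from the first choice towards the second gains a term of order $\varepsilon D$ and costs only $O(\varepsilon^2D)$.

**Lemma 3.** Let $M_s=\{\rho<s\}$. For almost every $s\in(r,1)$,
$$|K\setminus M_s|\le|B\setminus B_s|-\varepsilon(1-s)D,\tag{5}$$
$$\int_{\{\rho=s\}}\Big(|\nabla\rho|+\frac1{|\nabla\rho|}\Big)\le2P(B_s)+C\varepsilon^2D.\tag{6}$$

*Proof.* Put $a=1-\varepsilon(1-s)$, so that $\max\{s,\frac12\}\le a\le1$. By (4),
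$$M_s=\{x:\ x\cdot\xi<s+au(\xi)\ \text{ for all }\xi\in S\}=a\,K_{1-s/a}.\tag{7}$$
Lemma 1 and $a^n\le a$ give
$$P(M_s)\le P(B_s),\qquad |M_s|\ge|B_s|-aD.\tag{8}$$
Since $M_s\subset K$ and $|K|=|B|-D$, this proves (5).

By convexity, $\{\rho=s\}=\partial M_s$ unless $s=\min\rho$. For almost every $s$, the function $\rho$ is differentiable at almost every point $x$ of this set. Let $\nu$ be a minimizing $\xi$ in (4) at such a point. The corresponding affine function touches $\rho$ from below at $x$, so
$$\nabla\rho(x)=\frac{\nu}{1+\varepsilon u(\nu)},\qquad x\cdot\nu=s+au(\nu).$$
In particular $\nu$ is the outer normal of $M_s$ at $x$, and
$$|\nabla\rho|+\frac1{|\nabla\rho|}=2+\frac{\varepsilon^2u(\nu)^2}{1+\varepsilon u(\nu)}\le2+2\varepsilon^2u(\nu)^2.$$
In view of (8), it remains to prove
$$\int_{\partial M_s}u(\nu)^2\le CD.\tag{9}$$

The integral is at most $\sigma^2P(B)\le C$. If $\sigma\ge r$, then $D\ge c$ by Lemma 2, and (9) follows.

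If $\sigma<r$, then $s+au>0$ on $S$, so $0<x\cdot\nu\le|x|$. By (7), every nonzero $x\in M_s$ satisfies $|x|<s+au(x/|x|)$. The divergence theorem and polar coordinates give
$$\int_{\partial M_s}(x\cdot\nu)^2\le\int_{\partial M_s}|x|\,x\cdot\nu=(n+1)\int_{M_s}|x|\le\int_S(s+au)^{n+1}\le s^{n+1}P(B)+CD.$$
The last step uses $(s+au)^{n+1}\le s^{n+1}+(n+1)s^nau+Cu^2$ and Lemma 2. Finally, by (8) and $n|B|=P(B)$,
$$a^2\int_{\partial M_s}u(\nu)^2=\int_{\partial M_s}(x\cdot\nu-s)^2=\int_{\partial M_s}(x\cdot\nu)^2-2sn|M_s|+s^2P(M_s)\le CD.$$
Since $a\ge\frac12$, this proves (9). $\square$

## 4. Proof of the theorem

Write $\lambda=\lambda_1(A)$. On $[r,1]$ the function $\Psi$ is positive and satisfies
$$\Psi''+\frac{n-1}s\Psi'+\lambda\Psi=0,\qquad\Psi'(r)=0,\qquad\Psi'(1)=-\beta\Psi(1)\ne0.$$
Define $E=\lambda(m^2-\Psi^2)-(\Psi')^2$. Then $E=0$ on $(-\infty,r]$, and the equation gives
$$E'(s)=\frac{2(n-1)}s\,\Psi'(s)^2\ge0\qquad(r<s<1).$$
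Hence $\lambda(m^2-\Psi^2)\ge(\Psi')^2$, and in particular $\lambda\ne0$.

For a function $\varphi$ put $F(\varphi)=|\nabla\varphi|^2+\lambda(m^2-\varphi^2)$. Let $w=\Psi(\rho)$, a positive Lipschitz function on $\overline K$. Then
$$F(w)=|\nabla w|^2+|\lambda|\,|w^2-m^2|=\Psi'(\rho)^2\big(|\nabla\rho|^2+1\big)+E(\rho).$$

Integrate the last expression over $K$. For its first term use the coarea formula, noting that $|\nabla\rho|\ge c$ almost everywhere. For its second term use Fubini's theorem. Lemma 3 then gives
$$\begin{aligned}
\int_KF(w)&=\int_r^1\Big[\Psi'(s)^2\int_{\{\rho=s\}}\Big(|\nabla\rho|+\frac1{|\nabla\rho|}\Big)+E'(s)\,|K\setminus M_s|\Big]ds\\
&\le\int_r^1\Big[2\Psi'(s)^2P(B_s)+E'(s)\,|B\setminus B_s|\Big]ds-(c_1\varepsilon-C_1\varepsilon^2)D\\
&=\int_AF(z)-(c_1\varepsilon-C_1\varepsilon^2)D.
\end{aligned}\tag{10}$$
Here $c_1=\int_r^1(1-s)E'(s)\,ds>0$ and $C_1>0$ depend only on $n,r,\beta$. The last equality is the identity of the first line, with $B$ and $|x|$ in place of $K$ and $\rho$.

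Now test $\lambda_1(\Omega)$ with $w$, which equals $\Psi(1)$ on $\partial K$:
$$-\delta\int_\Omega w^2\le\int_\Omega F(w)-\lambda m^2|\Omega|+\beta\Psi(1)^2P(K).$$
For the eigenfunction $z$, the same computation is an equality:
$$0=\int_AF(z)-\lambda m^2|A|+\beta\Psi(1)^2P(B).$$
Subtracting, and using $|\Omega|=|A|$ and $P(K)=P(B)$, we get
$$\delta\int_\Omega w^2\ge\int_AF(z)-\int_\Omega F(w).\tag{11}$$
Since $F(w)\ge0$, (10) and (11) yield
$$\boxed{\ \delta\int_\Omega w^2\ \ge\ \int_\Theta F(w)+(c_1\varepsilon-C_1\varepsilon^2)\,D\qquad\big(0\le\varepsilon\le\tfrac12\big).\ }\tag{12}$$

Note that $0<\int_\Omega w^2\le|A|\max\Psi^2$. Taking $\varepsilon=0$ gives $w=w_0$ and proves (2). Taking $\varepsilon=\min\{\frac12,\frac{c_1}{2C_1}\}$ gives $\delta\ge cD$. Lemma 2 gives $D\ge c\gamma(\sigma)\ge c\gamma(\mathcal A(K))$, which proves (3). $\blacksquare$

**Remark (why $\varepsilon>0$ is needed).** Let $n=2$, let $\Theta$ be any open convex set of perimeter $2\pi r$, and let $K=\Theta+(1-r)B$. By Steiner's formula, $\Omega=K\setminus\overline\Theta$ is admissible and $P(K_t)=2\pi(1-t)$ for $0\le t\le1-r$. Every function $\varphi(d)$ therefore has the same Rayleigh quotient on $\Omega$ as $\varphi(1-|x|)$ has on $A$. Such test functions give nothing beyond $\delta\ge0$, even when $K$ is not a disc.

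## References

1. V. Amato, A. Gentile, A. L. Masiello, *Estimates for Robin $p$-Laplacian eigenvalues of convex sets with prescribed perimeter*, J. Math. Anal. Appl. 533 (2024), 128002.
2. W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993), 213–242.
3. B. Brandolini, C. Nitsch, C. Trombetti, *An upper bound for nonlinear eigenvalues on convex domains by means of the isoperimetric deficit*, Arch. Math. 94 (2010), 391–400.
4. S. Cito, *Optimality and stability of the radial shapes for the Sobolev trace constant*, arXiv:2504.21607.
5. S. Cito, G. Paoli, G. Piscitelli, *A stability result for the first Robin–Neumann eigenvalue: a double perturbation approach*, Commun. Contemp. Math. (2025), doi:10.1142/S0219199724500391; arXiv:2303.15079.
6. B. Fuglede, *Stability in the isoperimetric problem for convex or nearly spherical domains in $\mathbb R^n$*, Trans. Amer. Math. Soc. 314 (1989), 619–638.
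7. H. Groemer, R. Schneider, *Stability estimates for some geometric inequalities*, Bull. London Math. Soc. 23 (1991), 67–74.
8. G. Paoli, G. Piscitelli, L. Trani, *Sharp estimates for the first $p$-Laplacian eigenvalue and for the $p$-torsional rigidity on convex sets with holes*, ESAIM Control Optim. Calc. Var. 26 (2020), 111.
9. L. E. Payne, H. F. Weinberger, *Some isoperimetric inequalities for membrane frequencies and torsional rigidity*, J. Math. Anal. Appl. 2 (1961), 210–216.
10. G. Pólya, G. Szegő, *Isoperimetric Inequalities in Mathematical Physics*, Princeton University Press, 1951.
11. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
12. L. Zhao, *An isoperimetric inequality for the first Robin eigenvalue with a negative boundary parameter*, arXiv:2612.01460.
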